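\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Problem}[Thm]{Problem}
\newtheorem{Rmk}[Thm]{Remark}

\newcommand{\co}{\operatorname{co}}
\newcommand{\inv}{^{-1}}
\newcommand{\til}[1]{\widetilde{#1}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mQ}{\mathcal{Q}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\bF}{\mathbb{F}}

\begin{document}

\title[Finite approximation of free groups by wreath products]
{Finite approximation of free groups by wreath products:\\
a short solution of the $F$-inverse cover problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a finite set $E$, a finite $E$-generated $2$-group $G$ is obtained from
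a recursive parity condition on words. Its relations are closed under
permutation and deletion of generators. In every graph with edge set $E$,
each path is $G$-equivalent to a path with the same ends that uses only the
edges common to all words representing that element of $G$. This gives a
short proof of the main result of Auinger, Bitterlich and Otto, with a group
that does not depend on the graph. The proof consists of one computation in
a wreath product and one sum modulo~$2$. The consequence that every finite
inverse monoid has a finite $F$-inverse cover is also proved in full.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

The work of Henckell and Rhodes~\cite{HR} on power monoids of groups and on
pointlike sets left a list of conjectures and problems. Ash~\cite{Ash} soon
settled all of them but one. To state the exception, call an inverse monoid
$S$ \emph{$F$-inverse} if each class of its least group congruence has a
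greatest element in the natural order, and say that $S$ \emph{covers} $M$ if
some surjective homomorphism $S\to M$ is injective on idempotents.

\begin{Problem}\label{problem}
Given a finite inverse monoid $M$, is there a finite $F$-inverse monoid that
covers $M$?
\end{Problem}

Auinger and Szendrei~\cite{ASz} translated the problem into a condition on
finite graphs and varieties of groups, and Szak\'acs~\cite{Sz} determined
the few graphs for which Abelian varieties meet that condition. The answer
to the problem is yes. Bitterlich~\cite{B} derived it from Otto's theorem on
finite acyclic groupoids (see~\cite{O2}), and Auinger, Bitterlich and
Otto~\cite{ABO} then gave a self-contained proof. Their paper is the closest
predecessor of this one, and we know of no simpler earlier proof. Its main
result attaches to each finite connected graph a finite group, generated by
the edges, in which superfluous edges can be removed from paths just as in
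the free group. That group is the last term of a chain of permutation
groups, built from clusters, coset extensions and their augmentations by two
interlocking inductions. As explained after~\cite[Lemma~5.6]{ABO}, almost
all of this apparatus is there to ensure that the step dealing with words in
$k+1$ letters preserves the relations in $k$ letters.

We prove the same result by writing down the relations directly. Call a word
\emph{null} if, for each letter $a$ occurring in it,
\begin{itemize}
\item[--] the word becomes null when $a^{\pm1}$ is deleted, and
\item[--] the occurrences of $a^{\pm1}$ can be paired off so that the factor
between any two partners becomes null when $a^{\pm1}$ is deleted.
\end{itemize}
This recursion refers neither to a graph nor to an ambient alphabet. So
there is nothing to preserve when the alphabet grows, and closure under
renaming and deletion of letters is built in. Two things have to be proved.
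The null words over a finite alphabet are the relators of a finite group
(Proposition~\ref{prop:group}), and the pairing allows a path to be rerouted
around a superfluous edge (Lemma~\ref{lem:reroute}). The resulting group is
a $2$-group, and it serves all graphs with the given edge set at once.

Several ingredients are borrowed. Induction on the number of letters in a
relation goes back to Otto~\cite{O1}. The use of retractable groups, the
removal of one edge at a time, and the passage to $F$-inverse covers are
from~\cite{ABO}; the last builds on~\cite{MM,ASz,B}. Formula
\eqref{eq:wreath} below is a Fox derivative, computed as in the Magnus
embedding~\cite{Fox,Magnus}. Counting edge traversals modulo a prime in
order to find a connecting path is a standard technique for Gasch\"utz
extensions, used by Auinger and Steinberg~\cite{AS1,AS2}; see
also~\cite[Section~2.7]{ABO}. The new point is to count the traversals of
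$a$ over the group already constructed for the \emph{other} letters, with
$a$ acting trivially on that group, and to do this for all $a$
simultaneously. This choice was suggested by the way Milnor's reduced free
groups~\cite{Milnor} split off one generator at a time.

Section~\ref{sec:inverse} fixes notation, reduces Problem~\ref{problem} to
the existence of a suitable group, and states the main result
(Lemma~\ref{lem:main}). Section~\ref{sec:tools} records two elementary
facts, and Section~\ref{sec:construction} constructs the group. The proof of
Lemma~\ref{lem:main} uses no outside result. The application to inverse
monoids needs only their basic theory.

\section{Inverse monoids}\label{sec:inverse}

\subsection{Preliminaries}
We use the following standard facts~\cite{Lawson}. By the Wagner--Preston
Theorem, an inverse monoid $M$ can be represented faithfully by partial
bijections of a set $X$, with $1$ acting as the identity and with $X$ finite
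if $M$ is. We let these maps act on the right. The idempotents of $M$ are
then restrictions of the identity. The natural order, given by
$m\le n\Leftrightarrow m=mm\inv n$, becomes inclusion of partial maps. The
least congruence on $M$ whose quotient is a group is denoted $\sigma$.
Comparable elements are $\sigma$-related.

\subsection{Words and generators}
For a set $A$ of letters, let $\til A:=A\cup A\inv$, where $A\inv$ is a set
of formal inverses, and let $\til A^*$ be the monoid of all words over
$\til A$, with the usual involution. Words need not be reduced. For a word
$p$ we write $\co(p)$ for the set of those $a\in A$ such that $a$ or $a\inv$
occurs in $p$, and $p_{a\to1}$ for the result of erasing every $a$ and
$a\inv$ from $p$.

An inverse monoid or group $M$ is \emph{$A$-generated} if it comes with a
surjective homomorphism $\til A^*\to M$, $p\mapsto[p]_M$, that respects
inversion. An $A$-generated group $H$ is an \emph{expansion} of an
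$A$-generated group $Q$ if $[p]_H\mapsto[p]_Q$ is a well-defined
homomorphism.

\subsection{Graphs and Cayley graphs}
An \emph{oriented graph} $\mE=(V,\til E;\alpha,\omega,{}\inv)$ has a set $V$
of vertices and a set $E$ of positive edges. Each $e\in\til E$ runs from a
vertex $\alpha e$ to a vertex $\omega e$, and $e\inv$ runs the opposite way.
Loops and parallel edges are allowed. A word $e_1\cdots e_n\in\til E^*$
\emph{forms a path} $u\longrightarrow v$ if $\alpha e_1=u$, $\omega e_n=v$
and $\omega e_i=\alpha e_{i+1}$ for $i<n$. The empty word forms a path
$u\longrightarrow u$ for each vertex $u$.

The \emph{Cayley graph} $\mQ$ of an $A$-generated group $Q$ has vertex set
$Q$ and set of positive edges $E=Q\times A$. The edge $(g,a)$ runs from $g$
to $g[a]_Q$ and has label $a$, and its inverse has label $a\inv$. The group
$Q$ acts on $E$, and so on $\til E^*$, by ${}^h(g,a):=(hg,a)$. For
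$w\in\til A^*$ let $\pi(w)\in\til E^*$ be the path
$1\longrightarrow[w]_Q$ with label $w$. Every path starting at $1$ has this
form, and
\begin{equation}\label{eq:pi}
\pi(ww')=\pi(w)\cdot{}^{[w]_Q}\pi(w').
\end{equation}

\subsection{$F$-inverse covers}
This subsection follows~\cite[Section~2.5]{ABO}. Let $A$ be finite and let
$M$ be a finite $A$-generated inverse monoid. Fix a finite $A$-generated
group $Q$ such that, for all $w\in\til A^*$,
\begin{equation}\label{eq:compatible}
[w]_Q=1\ \Longrightarrow\ [w]_M\text{ is idempotent}.
\end{equation}
To obtain one, represent $M$ on a finite set $X$ and extend each $[a]_M$,
$a\in A$, to a permutation $[a]_Q$ of $X$; then $[w]_M\subseteq[w]_Q$ for
all $w$. The next lemma is essentially due to Margolis and Meakin~\cite{MM}.

\begin{Lemma}\label{lem:MM}
If $s,t\in\til A^*$ satisfy $[s]_Q=[t]_Q$ and
$\co(\pi(s))\subseteq\co(\pi(t))$, then $[t]_M\le[s]_M$.
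\end{Lemma}

\begin{proof}
Represent $M$ by partial bijections and let $x$ lie in the domain of
$[t]_M$. For each prefix $r$ of $t$ put $f([r]_Q):=x[r]_M$. This is well
defined: if two prefixes satisfy $[r]_Q=[r']_Q$, then $[r\inv r']_M$ is a
restriction of the identity by \eqref{eq:compatible}, and it sends $x[r]_M$
to $x[r']_M$. If $e$ is an edge of $\pi(t)$ with label $b\in\til A$, then
$f(\alpha e)[b]_M=f(\omega e)$, and hence also
$f(\omega e)[b\inv]_M=f(\alpha e)$. The path $\pi(s)$ consists of such edges
and their inverses. Following it from $f(1)=x$ gives
$x[s]_M=f([s]_Q)=f([t]_Q)=x[t]_M$.
\end{proof}

\begin{Def}\label{def:content}
An $E$-generated group $G$ \emph{has a content function} if, for each
$g\in G$, the sets $\co(p)$ with $[p]_G=g$ have a least member $\rC(g)$.
Such a group \emph{reflects} an oriented graph $\mE$ with set of positive
edges $E$ if, whenever $p$ forms a path $u\longrightarrow v$ in $\mE$, some
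word $q$ with $[q]_G=[p]_G$ and $\co(q)=\rC([p]_G)$ also forms a path
$u\longrightarrow v$.
\end{Def}

Let $E=Q\times A$. Suppose that $G$ is a finite $E$-generated group to which
the action of $Q$ on $E$ extends by automorphisms, so that
${}^h[p]_G=[{}^hp]_G$. Form the semidirect product $G\rtimes Q$, with
multiplication $(\gamma,g)(\eta,h)=(\gamma\cdot{}^g\eta,gh)$. By
\eqref{eq:pi}, the map
\begin{equation}\label{eq:H}
w\longmapsto[w]_H:=([\pi(w)]_G,[w]_Q)
\end{equation}
is a monoid homomorphism $\til A^*\to G\rtimes Q$, and it sends each
$aa\inv$ to the identity. Its image $H$ is therefore a finite $A$-generated
group. It is an expansion of $Q$, and the kernel of $H\to Q$ embeds in $G$.

\begin{Thm}\label{thm:cover}
In this situation, suppose that $G$ has a content function and reflects
$\mQ$. Then
\[S:=\{([w]_H,[w]_M)\colon w\in\til A^*\}\subseteq H\times M\]
is a finite $F$-inverse cover of $M$, and $S/\sigma\cong H$.
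\end{Thm}

\begin{proof}
The projection $S\to M$ is onto. It is injective on idempotents, since these
all have first coordinate $1$. In $S$ we have $(h,m)\le(h',m')$ exactly when
$h=h'$ and $m\le m'$.

Let $h=(\gamma,g)\in H$. By \eqref{eq:H}, $\gamma$ is the value of a path
$1\longrightarrow g$. As $G$ reflects $\mQ$, it is also the value of a path
$\pi(s)\colon1\longrightarrow g$ with $\co(\pi(s))=\rC(\gamma)$. Thus
$[s]_H=h$. If $t$ is any word with $[t]_H=h$, then $[t]_Q=g$ and
$\co(\pi(t))\supseteq\rC(\gamma)$, so $[t]_M\le[s]_M$ by
Lemma~\ref{lem:MM}. Hence $(h,[s]_M)$ is the greatest element of the fibre
of $S\to H$ over $h$. In particular each fibre lies in one $\sigma$-class.
Conversely each $\sigma$-class lies in one fibre, because $H$ is a group.
So the fibres are the $\sigma$-classes.
\end{proof}

\subsection{The main result}
The following statement contains the main lemma
of~\cite[Lemma~2.5]{ABO}. There the group depends on a given finite
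connected graph, item~(1) is asserted for the permutations induced by
automorphisms of that graph, and the group is not claimed to be a $2$-group.

\begin{Lemma}[main lemma]\label{lem:main}
For each finite set $E$ there is a finite $E$-generated $2$-group $G$ such
that the following hold.
\begin{enumerate}
\item Each permutation of $E$ extends to an automorphism of $G$.
\item If $[p]_G=1$, then $[p_{a\to1}]_G=1$ for all $a\in E$. Consequently
$G$ has a content function $\rC$.
\item $G$ reflects every oriented graph $\mE$ with set of positive edges
$E$. That is, if $p$ forms a path $u\longrightarrow v$ in $\mE$, then so
does some word $q$ with $[q]_G=[p]_G$ and $\co(q)=\rC([p]_G)$. In
particular:
\begin{enumerate}
\item if $\rC([p]_G)$ is empty, then $u=v$;
\item otherwise $\rC([p]_G)$ spans a connected subgraph that contains $u$
and $v$.
\end{enumerate}
\end{enumerate}
\end{Lemma}

Taking $E=Q\times A$ and applying Theorem~\ref{thm:cover}, we obtain the
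solution of Problem~\ref{problem}.

\begin{Cor}\label{cor:cover}
Every finite $A$-generated inverse monoid $M$ has a finite $A$-generated
$F$-inverse cover $S$. Given a finite group $Q$ satisfying
\eqref{eq:compatible}, one can choose $S$ so that $S/\sigma$ is an expansion
of $Q$ whose kernel is a $2$-group.
\end{Cor}

It remains to prove Lemma~\ref{lem:main}.

\section{Tools}\label{sec:tools}

\subsection{Retractable groups and content}
As in~\cite{ABO}, an $E$-generated group $G$ is \emph{retractable} if
$[p]_G=1$ implies $[p_{a\to1}]_G=1$ for all words $p$ and all $a\in E$. The
following observation is from~\cite[Section~3.2]{ABO}.

\begin{Prop}\label{prop:content}
A retractable group $G$ has a content function $\rC$, and
$[p_{a\to1}]_G=[p]_G$ whenever $a\notin\rC([p]_G)$.
\end{Prop}

\begin{proof}
Define $\rC(g)$ as the intersection of all sets $\co(r)$ with $[r]_G=g$. Let
$[p]_G=g$ and $a\notin\rC(g)$, and choose $r$ with $[r]_G=g$ and
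$a\notin\co(r)$. Deleting $a$ from the relation $[pr\inv]_G=1$ gives
$[p_{a\to1}]_G=[r]_G=g$. By deleting all letters outside $\rC(g)$ in turn,
we reach a word $p'$ with $[p']_G=g$ and $\co(p')=\rC(g)$.
\end{proof}

\subsection{A wreath product}\label{subsec:wreath}
Let $a\in E$. Each word $p\in\til E^*$ has a unique \emph{$a$-factorisation}
\begin{equation}\label{eq:factor}
p=p_0\,a^{\varepsilon_1}\,p_1\,a^{\varepsilon_2}\cdots a^{\varepsilon_m}\,p_m ,
\end{equation}
where $m\ge0$, $\varepsilon_i=\pm1$, and the words $p_i$, which may be
empty, do not contain $a^{\pm1}$. Thus $p_{a\to1}=p_0p_1\cdots p_m$.

Let $K$ be a finite $(E\setminus\{a\})$-generated group. It acts on the
$\bF_2$-vector space $\bF_2^K$ with basis $(\delta_k)_{k\in K}$ by
$g\delta_k=\delta_{gk}$. Consider the wreath product
\[W_a(K):=\bF_2^K\rtimes K,\qquad (f,g)(f',g')=(f+gf',gg').\]
It is an $E$-generated group under the assignment
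\[a\longmapsto(\delta_1,1),\qquad
  b\longmapsto(0,[b]_K)\quad(b\in E\setminus\{a\}).\]
Since $(\delta_1,1)$ is its own inverse, multiplying out \eqref{eq:factor}
gives
\begin{equation}\label{eq:wreath}
[p]_{W_a(K)}=\bigl(\delta_{k_1}+\dots+\delta_{k_m},\,[p_{a\to1}]_K\bigr),
\quad\text{where } k_i:=[p_0\cdots p_{i-1}]_K .
\end{equation}
If $K$ is a $2$-group, then so is $W_a(K)$.

\section{Construction of the group $G$}\label{sec:construction}

\subsection{Definition of $G$}
The following definition is a recursion on $|\co(p)|$.

\begin{Def}[null word]\label{def:null}
A word $p$ is \emph{null} if, for every $a\in\co(p)$, its $a$-factorisation
\eqref{eq:factor} satisfies two conditions:
\begin{enumerate}
\item[(N1)] the word $p_{a\to1}$ is null;
\item[(N2)] the set $\{1,\dots,m\}$ can be partitioned into pairs so that,
for each pair $i<j$, the word $p_ip_{i+1}\cdots p_{j-1}$ is null.
\end{enumerate}
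\end{Def}

The empty word is null vacuously. For a letter $a\notin\co(p)$ we have
$m=0$, so (N1) just says that $p$ is null, and (N2) holds trivially. Hence,
for any alphabet $E\supseteq\co(p)$,
\begin{equation}\label{eq:all letters}
p\text{ is null}\iff p\text{ satisfies (N1) and (N2) for every }a\in E.
\end{equation}

\begin{Prop}\label{prop:group}
For each finite set $E$ there is a finite $E$-generated $2$-group $G_E$ such
that a word $p\in\til E^*$ satisfies $[p]_{G_E}=1$ if and only if it is
null.
\end{Prop}

\begin{proof}
We use induction on $|E|$. For $E=\varnothing$ take the trivial group.
Otherwise let $a\in E$, and put $K:=G_{E\setminus\{a\}}$ and $W_a:=W_a(K)$.
Consider the value \eqref{eq:wreath} of a word $p$ in $W_a$.

By the inductive hypothesis, its second coordinate is $1$ if and only if
(N1) holds for $a$. Its first coordinate is $0$ if and only if
$\{1,\dots,m\}$ can be partitioned into pairs $i<j$ with $k_i=k_j$. Now
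$k_i\inv k_j=[p_i\cdots p_{j-1}]_K$, so by the inductive hypothesis this is
condition (N2) for $a$. Thus $[p]_{W_a}=1$ if and only if $p$ satisfies (N1)
and (N2) for $a$.

By \eqref{eq:all letters}, the group
\[G_E:=\bigl\{([p]_{W_a})_{a\in E}\colon p\in\til E^*\bigr\}
  \le\prod_{a\in E}W_a\]
has exactly the required relations. It is a finite $2$-group because every
$W_a$ is one.
\end{proof}

For example, $G_{\{a\}}$ has order $2$, and $G_{\{a,b\}}$ is dihedral of
order $8$.

\subsection{Properties of $G=G_E$}
Fix a finite set $E$, put $G:=G_E$, and let
$\mE=(V,\til E;\alpha,\omega,{}\inv)$ be any oriented graph with set of
positive edges $E$. The next lemma takes the place
of~\cite[Lemma~5.6]{ABO}.

\begin{Lemma}\label{lem:reroute}
Suppose that $p$ forms a path $u\longrightarrow v$ in $\mE$, that
$a\in\co(p)$, and that $[p_{a\to1}]_G=[p]_G$. Let
$B:=\co(p)\setminus\{a\}$. Then some word $q\in\til B^*$ with $[q]_G=[p]_G$
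forms a path $u\longrightarrow v$ in $\mE$.
\end{Lemma}

\begin{proof}
Take the $a$-factorisation \eqref{eq:factor} of $p$ and put
$g_i:=[p_0\cdots p_{i-1}]_G$ for $0\le i\le m+1$. Then $g_0=1$ and
$g_{m+1}=[p_{a\to1}]_G=[p]_G$. The word $p\,(p_{a\to1})\inv$ is null by
Proposition~\ref{prop:group}. Its $a$-factorisation differs from that of $p$
only in the last factor, which plays no part in (N2). Therefore
\begin{equation}\label{eq:pairs}
\{1,\dots,m\}\text{ can be partitioned into pairs $i<j$ with }g_i=g_j.
\end{equation}

Define $\chi\colon V\times G\to\bF_2$ by setting $\chi(x,g)=1$ if and only
if some word $q\in\til B^*$ with $[q]_G=g$ forms a path
$u\longrightarrow x$. The empty word shows that $\chi(u,g_0)=1$. We have to
prove that $\chi(v,g_{m+1})=1$.

As a segment of the path $p$, the word $p_i\in\til B^*$ forms a path
$u_i\longrightarrow v_i$, where $u_0=u$ and $v_m=v$. We can append $p_i$ to
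any path ending at $u_i$, and $p_i\inv$ to any path ending at $v_i$. Since
$g_i[p_i]_G=g_{i+1}$, this shows that
\[\chi(u_i,g_i)=\chi(v_i,g_{i+1})\qquad(0\le i\le m).\]
Adding these equations in $\bF_2$ gives
\begin{equation}\label{eq:sum}
\chi(u,g_0)+\chi(v,g_{m+1})
 =\sum_{i=1}^m\bigl(\chi(v_{i-1},g_i)+\chi(u_i,g_i)\bigr).
\end{equation}
The edge $a^{\varepsilon_i}$ runs from $v_{i-1}$ to $u_i$, so these two
vertices are $\alpha a$ and $\omega a$ in some order. The $i$th summand
therefore equals $\chi(\alpha a,g_i)+\chi(\omega a,g_i)$, which depends only
on $g_i$. By \eqref{eq:pairs} the summands cancel in pairs. Hence
$\chi(v,g_{m+1})=\chi(u,g_0)=1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Let $G=G_E$ be the finite $2$-group of Proposition~\ref{prop:group}.

(1) Definition~\ref{def:null} is invariant under renaming of letters. So a
permutation of $E$ maps the set of null words onto itself, and hence induces
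an automorphism of $G$.

(2) By (N1) and \eqref{eq:all letters}, $G$ is retractable. By
Proposition~\ref{prop:content} it has a content function.

(3) Let $p$ form a path $u\longrightarrow v$ in $\mE$ and put $g:=[p]_G$.
Among the words of value $g$ that form a path $u\longrightarrow v$, choose
$q$ with $|\co(q)|$ least. Certainly $\rC(g)\subseteq\co(q)$. If there were
a letter $a\in\co(q)\setminus\rC(g)$, then $[q_{a\to1}]_G=[q]_G$ by
Proposition~\ref{prop:content}, and Lemma~\ref{lem:reroute} would contradict
the choice of $q$. So $\co(q)=\rC(g)$. If this set is empty, then $q$ is the
empty word and $u=v$. Otherwise it spans the subgraph traversed by $q$,
which is connected and contains $u$ and $v$.
\end{proof}

\begin{Rmk}
In Lemma~\ref{lem:main} and Corollary~\ref{cor:cover} the prime $2$ can be
replaced by any prime $\ell$, at the cost of keeping track of signs. Work
over $\bF_\ell$, so that the first coordinate in \eqref{eq:wreath} becomes
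$\sum_i\varepsilon_i\delta_{k_i}$. In (N2), ask for a partition into blocks
such that the exponents $\varepsilon_i$ in each block sum to $0$ modulo
$\ell$, and $p_i\cdots p_{j-1}$ is null whenever $i<j$ lie in the same
block. Proposition~\ref{prop:group} follows as before, with blocks in place
of pairs. In Lemma~\ref{lem:reroute}, let $\chi$ take the values
$0,1\in\bF_\ell$. Then \eqref{eq:sum} becomes
\[\chi(v,g_{m+1})-\chi(u,g_0)
 =\sum_{i=1}^m\varepsilon_i\bigl(\chi(\omega a,g_i)-\chi(\alpha a,g_i)\bigr),\]
and each block contributes $0$, since $g_i$ is constant on it.
\end{Rmk}

\end{document}
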